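\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{informal}{Informal Theorem}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\SB}{\mathtt{OPT}_{\mathrm{SB}}}
\newcommand{\FB}{\mathtt{OPT}_{\mathrm{FB}}}
\newcommand{\KS}{\mathtt{GFT}_{\mathrm{KS}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lv}{\underline{v}}

\title{On the Efficiency of Fair and Truthful Trade\\ between Two Regular Traders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
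A bilateral-trade mechanism is KS-fair if the buyer and the seller receive equal fractions of their ideal ex ante utilities. Babaioff, Feng and Manaker Morag proved that such a mechanism can always obtain half of the second-best gains-from-trade. For a seller of known value they obtained $85.1\%$ with a regular buyer and $91.3\%$ with an MHR buyer. We remove the assumption that the seller's value is known and raise both constants. The Kalai--Smorodinsky solution obtains at least $86.67\%$ of the second best when both traders are regular, and at least $93.59\%$ when both are MHR. No KS-fair truthful mechanism can guarantee $86.75\%$ and $93.64\%$, respectively. We also determine several guarantees exactly: those for a seller of known value ($87.67\ldots\%$ and $94.34\ldots\%$), the guarantee against the first best for two MHR traders ($2/e$), and those of the Nash solution.
\end{abstract}

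\section{Introduction}

A trade creates gains, and the mechanism that governs it decides how they are divided. When values are private, the division affects the size of the gains, because shifting utility to one trader may require giving up some beneficial trades. This paper asks how much must be given up for the division to be fair.

We use the notion of \emph{KS-fairness}, introduced by \citet{BFM} after the bargaining solution of \citet{KS}. A trader's ideal utility is the largest ex ante utility that any truthful mechanism gives her. A mechanism is KS-fair if both traders obtain the same fraction of their ideal utilities. Its expected gains-from-trade (GFT) are compared with the \emph{Second-Best Benchmark}, the largest GFT of any truthful mechanism.

For example, if both values are uniform on $[0,1]$, then the second-best mechanism treats the traders symmetrically, and fairness costs nothing. If instead the seller's value is zero, efficiency requires a price of zero. This leaves the seller with nothing, so fairness forces a loss.

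\citet{BFM} show that a KS-fair mechanism can always obtain half of the Second-Best Benchmark, and that an irregular buyer makes this tight. For a zero-value seller they prove guarantees of $85.1\%$ when the buyer is regular, and $91.3\%$ when the buyer has a monotone hazard rate (MHR). When both values are private, their guarantees are only $1/2$ for regular traders and $1/(e-1)\approx58.2\%$ for MHR traders. They leave open whether either can be improved. We therefore ask:
\begin{quote}
\emph{Is fairness still cheap when both regular traders have private information? What are the best possible guarantees?}
\end{quote}

\subsection{Our Contributions}

We show that the seller's private information lowers the worst-case guarantee by only about one percentage point. Table~\ref{tab:results} summarizes our results on KS-fairness.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\toprule
Instances & Benchmark & Previously known & This paper\\
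\midrule
both regular & second best & $[0.5,\ 0.877]$ & $[0.8667,\ 0.8675]$\\
both MHR & second best & $[0.581,\ 0.944]$ & $[0.9359,\ 0.9364]$\\
both MHR & first best & $[1/(e-1),\ 2/e]$ & exactly $2/e$\\
zero-value seller, regular buyer & either & $[0.851,\ 0.877]$ & exactly $0.8767\ldots$\\
zero-value seller, MHR buyer & either & $[0.913,\ 0.944]$ & exactly $0.9434\ldots$\\
\bottomrule
\end{tabular}
\caption{The best worst-case guarantee of KS-fair truthful mechanisms. The earlier bounds are due to \citet{BFM}, except for the upper bound $2/e$ of \citet{BM}.}
\label{tab:results}
\end{table}

\xhdr{Two privately informed traders.}
Our main result answers both open questions above.

\begin{informal}[Theorem~\ref{thm:main}]
If both traders are regular, the KS-solution obtains at least $86.67\%$ of the Second-Best Benchmark. If both are MHR, it obtains at least $93.59\%$. No KS-fair truthful mechanism can guarantee $86.75\%$ and $93.64\%$, respectively.
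\end{informal}

The optimal constants are thus $0.867$ and $0.936$ when rounded to three decimals. We do not determine them exactly. The theorem also gives a bound for every class of $\lambda$-regular distributions between MHR and regular.

The mechanism trades when a weighted virtual value exceeds a weighted virtual cost. It is Bayesian incentive compatible, interim individually rational and ex post strongly budget balanced, and its payments are nonnegative. Unlike the mechanisms of \citet{BFM}, it is not claimed to be ex post individually rational. Their two simple formats cannot give our result. A biased random offer can lose half of the gains on regular instances \citep{BFM}, and fixed prices guarantee no constant fraction even for two MHR traders \citep{BD}.

\xhdr{Exact guarantees.}
In two settings we close the gap completely.

\begin{informal}[Theorems~\ref{thm:fb} and~\ref{thm:zero}]
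For two MHR traders, the KS-solution obtains a $2/e$ fraction of the first-best GFT. This is the best possible guarantee even without fairness. For a zero-value seller, a fixed price attains the optimal KS-fair guarantee, which is $0.8767\ldots$ for a regular buyer and $0.9434\ldots$ for an MHR buyer.
\end{informal}

In particular, a zero-value seller is not the worst case of the two-sided problem.

\xhdr{The Nash solution.}
The same method gives exact two-sided guarantees for the mechanism that maximizes the product of the ex ante utilities.

\begin{informal}[Theorem~\ref{thm:nash}]
The worst-case fraction of the Second-Best Benchmark obtained by the Nash solution is $0.8547\ldots$ for regular traders and $3/(2\sqrt e)=0.9097\ldots$ for MHR traders.
\end{informal}

\subsection{Our Techniques}

A Pareto-optimal mechanism is described by two Lagrange multipliers, one for each trader. After fixing the smaller one, say the seller's, we can treat her as a seller whose cost is random but public. The instance becomes a mixture of pricing problems, one for each cost. A bound for a single pricing problem does not carry over to this mixture, because the KS-solution of a mixture is not the mixture of the KS-solutions.

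We therefore look for a consequence of regularity that survives mixing. Index prices by the Ramsey rule, under which the markup is $a$ times the inverse hazard rate, and let $R(a)$ be the resulting profit. We show that $R(a)/a$ is nonincreasing for a regular buyer, and that $R(a)/(ae^{-a})$ is nonincreasing for an MHR buyer. These conditions are preserved by averaging. They imply that the utility frontier of the mixture lies below that of a single truncated generalized Pareto distribution, and touches it at the mechanism under study. What remains is an optimization over three real numbers. Convexity in logarithmic coordinates lets us bound it using a few function evaluations.

\subsection{Related Work}

\xhdr{Fair trade mechanisms.}
The closest work is \citet{BFM}, whose model we use. Their hard regular and MHR instances belong to the family that we prove extremal for a zero-value seller. Their positive bounds for this case come from a revenue-curve or hazard-rate reduction followed by a grid evaluation. \citet{BCCF} study the KS and Nash solutions for a zero-value seller and several i.i.d.\ buyers. They also give an improved bound for the Nash solution in bilateral trade between MHR traders.

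\xhdr{GFT approximation in bilateral trade.}
\citet{MS} characterize the second-best mechanism, and \citet{BCWZ} show that a random offer obtains half of its GFT. The worst-case ratio of second best to first best is $1/2$ in general \citep{LQRW}, and about $0.7249$ for an MHR buyer and an arbitrary seller \citep{LQW}. \citet{BM} show that the ratio can be as low as $2/e$ with two MHR traders, and prove a $2/e$ guarantee when the buyer's hazard rate is also concave. \citet{Fei} proves that a seller's offer to an MHR buyer obtains $1/(e-1)$ of the first best. None of these works imposes fairness.

\xhdr{Efficient frontiers and demand curvature.}
The two-parameter description of ex ante efficient mechanisms is due to \citet{Wil}, building on \citet{MS}. The translation into monopoly pricing follows \citet{BR}. The scale of $\lambda$-regularity appears, under different names, in \citet{CR} and \citet{SS}. \citet{AR} bound surplus and deadweight loss by comparing a demand curve with an extremal curve tangent to it. Our comparison is in the same spirit, but is made between utility frontiers.

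\section{Preliminaries}

\subsection{Bilateral Trade Model}

A seller owns one item. The buyer's value $v\sim F$ and the seller's value $c\sim G$ are independent, nonnegative and bounded. The First-Best Benchmark is $\FB=\E[(v-c)^+]$, which we assume is positive. A mechanism specifies a trade probability $x(v,c)\in[0,1]$, a nonnegative payment by the buyer, and a nonnegative payment to the seller. Utilities are quasi-linear. We write $U$ and $\Pi$ for the ex ante utilities of the buyer and the seller.

A mechanism is \emph{truthful} if it is Bayesian incentive compatible (BIC), interim individually rational (IIR), and runs no deficit in expectation. It is \emph{ex post strongly budget balanced} (SBB) if the two payments always coincide. Its GFT is $\E[(v-c)x]$. Let $\SB$, $U^*$ and $\Pi^*$ be the suprema of the GFT, $U$ and $\Pi$ over truthful mechanisms.

\subsection{Necessary Mechanism Design Notations and Concepts}

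\xhdr{Regularity.}
Let $v(q)$ be the buyer's value at upper quantile $q$, and let $c(q)$ be the seller's value at lower quantile $q$. Both are extended to $q\in\{0,1\}$ by limits. Write $\lv=v(1)$.

\begin{definition}
Let $\lambda\in[0,1]$. The buyer is \emph{$\lambda$-regular} if $v(\cdot)$ is locally absolutely continuous on $(0,1)$ and $h(q)=-qv'(q)$ has a version for which $q^\lambda h(q)$ is nondecreasing. The seller is $\lambda$-regular if the same holds for $c(\cdot)$ and $k(q)=qc'(q)$.
\end{definition}

Where densities exist, $h=(1-F)/F'$ and $k=G/G'$. The case $\lambda=1$ is regularity, that is, concavity of the revenue curve $qv(q)$. The case $\lambda=0$ is MHR. Every $\lambda$-regular trader is regular, and a deterministic trader is $\lambda$-regular for all $\lambda$. All traders below are regular.

The buyer's only possible atom is at her highest value, where $h=0$. The seller's is at her lowest value, where $k=0$. We view $h$ and $k$ as functions of the values. They are integrable, the functions $v-h$ and $c+k$ are nondecreasing in $v$ and $c$ respectively, and
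\begin{equation}\label{eq:rev}
\int_0^q (v(u)-h(u))\dd u=q\,v(q),\qquad \int_0^q(c(u)+k(u))\dd u=q\,c(q).
\end{equation}

\xhdr{Feasible utilities.}
For an allocation rule $x$, let
\[
W(x)=\E[(v-c)x],\qquad B(x)=\E[hx],\qquad S(x)=\E[kx].
\]
We use the envelope characterization of \citet{MS}. If payments may have either sign, then $x$ has a BIC implementation exactly when the buyer's interim allocation is nondecreasing and the seller's is nonincreasing. In that case $U-B(x)$ and $\Pi-S(x)$ are the interim utilities of the lowest buyer type and the highest seller type. These two numbers can be chosen freely, and IIR holds exactly when both are nonnegative.

Consequently, the utilities of every truthful mechanism lie in
\[
\K=\{(U,\Pi):\ U\ge B(x),\ \Pi\ge S(x),\ U+\Pi\le W(x)\text{ for some measurable }x\},
\]
and $\SB\le\max_\K(U+\Pi)$. The set $\K$ is convex. It is compact because the allocation rules form a weak-$*$ compact set. For $a,b\in[0,1]$ define
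\[
L(a,b)=\E[(v-ah-c-bk)^+]=\max_x\,\{W(x)-aB(x)-bS(x)\}.
\]
Then
\begin{equation}\label{eq:dual}
(1-a)U+(1-b)\Pi\le L(a,b)\qquad\text{for all }(U,\Pi)\in\K .
\end{equation}
By \eqref{eq:rev}, making an optimal take-it-or-leave-it offer earns the buyer $L(0,1)$ and the seller $L(1,0)$. Hence
\[
U^*=\max_\K U=L(0,1),\qquad \Pi^*=\max_\K\Pi=L(1,0).
\]
For a large constant $C$, the map $(v,c)\mapsto(C-c,C-v)$ exchanges $h$ with $k$ and exchanges the coordinates of $\K$. We refer to this as \emph{symmetry}.

\section{KS-Fairness}

\begin{definition}[\citealp{BFM}]
A truthful mechanism is \emph{KS-fair} if $U/U^*=\Pi/\Pi^*$. A \emph{KS-solution} is a KS-fair truthful mechanism that maximizes $U+\Pi$.
\end{definition}

For $\alpha,\beta\in[0,1)$, an \emph{$(\alpha,\beta)$-threshold rule} trades when $v-\alpha h>c+\beta k$ and does not trade when $v-\alpha h<c+\beta k$. The next lemma is essentially the characterization of \citet{Wil}. We prove it because our model allows atoms and requires nonnegative payments.

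\begin{lemma}\label{lem:threshold}
Let $(U,\Pi)$ maximize $w_1U+w_2\Pi$ over $\K$, where $w_1,w_2>0$. There are $\alpha,\beta\in[0,1)$, with $(1-\alpha,1-\beta)$ proportional to $(w_1,w_2)$, and an $(\alpha,\beta)$-threshold rule $x$ such that
\begin{gather*}
U+\Pi=W(x),\qquad \alpha(U-B(x))=\beta(\Pi-S(x))=0,\\
(1-\alpha)U+(1-\beta)\Pi=L(\alpha,\beta).
\end{gather*}
Moreover, some truthful ex post SBB mechanism has allocation $x$ and utilities $(U,\Pi)$.
\end{lemma}

\begin{proof}
Since $\FB>0$, there are prices $p_1<p_2$ for which $x_0=\ind{c<p_1,\ v>p_2}$ trades with positive probability. By \eqref{eq:rev}, $W(x_0)>B(x_0)+S(x_0)$. Thus $U^*,\Pi^*>0$, and the three constraints defining $\K$ satisfy Slater's condition.

Let $\eta_1,\eta_2,\eta_3\ge0$ be their Lagrange multipliers. Stationarity in $U$ and $\Pi$ gives $w_1+\eta_1=w_2+\eta_2=\eta_3>0$. Put $\alpha=\eta_1/\eta_3$ and $\beta=\eta_2/\eta_3$. An allocation $x$ witnessing $(U,\Pi)\in\K$ maximizes $W-\alpha B-\beta S$, so after a change on a null set it is a threshold rule. Complementary slackness gives the displayed identities.

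The functions $v-\alpha h$ and $c+\beta k$ are strictly increasing in the values, so $x$ is monotone. The envelope characterization gives BIC and IIR interim payments $P_B(v)$ and $P_S(c)$ with utilities $(U,\Pi)$. IIR implies $P_S\ge0$.

The function $P_B$ is nondecreasing, and its minimum is $\lv\,\E_c[x(\lv,c)]-(U-B(x))$. This is nonnegative if $U=B(x)$. Otherwise $\alpha=0$. Put $z=c+\beta k\le c+k$. By \eqref{eq:rev}, $\E_v[(v-h)x]=\max\{z,\lv\}\,\E_v[x]$ for each $c$. Therefore
\[
U-B(x)\le \E[(v-h-c-k)x]\le \lv\Pr[z<\lv]\le\lv\,\E_c[x(\lv,c)],
\]
and again $P_B\ge0$.

Since $U+\Pi=W(x)$, the two interim payments have the same mean $P$. In the spirit of the budget-balancing transformation of \citet{BCWZ}, let the buyer pay the seller $P_B(v)P_S(c)/P$, or zero if $P=0$. This preserves both interim payments.
\end{proof}

\begin{lemma}\label{lem:ks}
There is $t>0$ such that $t(U^*,\Pi^*)$ satisfies the hypothesis of Lemma~\ref{lem:threshold}. The resulting mechanism is a KS-solution. Its GFT, denoted $\KS=t(U^*+\Pi^*)$, is the largest GFT of any KS-fair truthful mechanism.
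\end{lemma}

\begin{proof}
Let $t=\max_\K\min\{U/U^*,\Pi/\Pi^*\}$, which is at least $1/2$ by convexity. By the minimax theorem,
\[
t=\min_{\theta\in[0,1]}\max_\K\,\{\theta U/U^*+(1-\theta)\Pi/\Pi^*\}.
\]
The inner maximum is at most $1$ and equals $1$ at $\theta\in\{0,1\}$. So some minimizer $\theta$ lies in $(0,1)$. At a maximin point, both ratios are at least $t$ and their $\theta$-average is at most $t$. Hence both equal $t$, and the point maximizes the $\theta$-average.

Suppose a KS-fair truthful mechanism has utilities $t'(U^*,\Pi^*)$ and GFT $t''(U^*+\Pi^*)$. Then $t''\ge t'$, so its allocation witnesses $t''(U^*,\Pi^*)\in\K$. Thus $t'\le t''\le t$.
\end{proof}

\citet{BFM} ask whether the KS-solution maximizes GFT among KS-fair mechanisms. Lemma~\ref{lem:ks} shows that it does for regular traders.

\section{GFT Approximation under KS-Fairness for Bilateral Trade Instances}

Fix $\lambda\in[0,1]$. For $a\in[0,1)$ define
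\[
\omega(a)=a(1-\lambda a)^{1/\lambda-1},\qquad \mu(a)=\int_0^a(1-\lambda u)^{1/\lambda-2}\dd u .
\]
For $\lambda=0$ we take limits, so $\omega(a)=ae^{-a}$ and $\mu(a)=1-e^{-a}$. Direct calculation gives
\begin{equation}\label{eq:ids}
\omega'=(1-a)\mu',\qquad \frac{\omega'}{\omega}=\frac{1-a}{a(1-\lambda a)},\qquad (1-\lambda)\mu=1-\frac{\omega}{a}.
\end{equation}
Define $\varphi$ on $[0,\infty)$ by $\varphi(\mu(a))=\omega(a)$, with $\varphi(s)=\omega(1^-)$ for $s\ge\mu(1^-)$. Then $\varphi(0)=0$ and $0\le\varphi'\le1$. For $\lambda=1$ we have $\varphi(s)=1-e^{-s}$. For $\lambda=0$ we have $\varphi(s)=-(1-s)\ln(1-s)$ up to $s=1-1/e$, and $\varphi(s)=1/e$ afterwards. Let
\begin{equation}\label{prog}\tag{$\mathcal P_\lambda$}
\begin{aligned}
\rho_\lambda=\inf_{r,s,M}\quad&\frac{M-s+\varphi(s)}{M-r+\varphi(r)}\\
\text{s.t.}\quad&0\le r\le s<M,\qquad(1-\lambda)M\le1,\qquad \frac{M-s}{M-r}\ge\frac{\varphi(s)}{\varphi(M)}.
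\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
If both traders are $\lambda$-regular, there is a truthful, ex post SBB, KS-fair mechanism with GFT $\KS\ge\rho_\lambda\cdot\SB$. The constants satisfy $\rho_1\ge0.8667$ and $\rho_0\ge0.9359$.

Moreover, there is an instance with two regular traders in which every KS-fair truthful mechanism has GFT less than $0.8675\cdot\SB$. There is an instance with two MHR traders in which every such mechanism has GFT less than $0.9364\cdot\SB$.
\end{theorem}

We prove the guarantee in Section~\ref{sec:pos} and the negative results in Section~\ref{sec:neg}. The two constants are bounded in Appendix~\ref{app:num}.

\subsection{GFT Approximation by the KS-Solution}\label{sec:pos}

Let $z$ be an integrable random variable independent of $v$, thought of as a public cost. Define
\[
\ell(a)=\E[(v-ah-z)^+],\quad H(a)=\E[h\ind{v-ah>z}],\quad R(a)=\E[(v-h-z)\ind{v-ah>z}].
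\]
Here $H(a)$ is the buyer's surplus and $R(a)$ is the profit under Ramsey pricing, and $\ell=R+(1-a)H$.

For $a<1$ and a given $z$, at most one value satisfies $v-ah=z$. If that value is an atom, then $h=0$ there. By dominated convergence, $\ell'=-H$ on $(0,1)$. Hence
\begin{equation}\label{eq:ode}
\left(\frac{\ell(a)}{1-a}\right)'=\frac{R(a)}{(1-a)^2}.
\end{equation}
Also, $\ell$ is Lipschitz on $[0,1]$, and $R(a)\to\ell(1)$ as $a\uparrow1$.

\begin{lemma}\label{lem:ramsey}
If the buyer is $\lambda$-regular, then $R(a)/\omega(a)$ is nonincreasing on $(0,1)$, and $(1-\lambda)aH(a)\le R(a)$.
\end{lemma}

\begin{proof}
Both claims are preserved by averaging over $z$, so fix $z$. The quantiles with $v-ah>z$ form an initial interval, of length $q_a$ say. By \eqref{eq:rev}, $R(a)=q_a(v(q_a)-z)\ge0$.

Let $a<a'$. If $q_{a'}=0$ or $q_{a'}=q_a$, the first claim is immediate because $\omega$ is increasing. Otherwise, for $u\in(q_{a'},q_a)$ we have $h(u)>0$ and
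\[
m(u):=\frac{v(u)-z}{h(u)}\in(a,a'].
\]
By $\lambda$-regularity, $h(y)\ge h(u)(u/y)^\lambda$ for $y\ge u$. So for $u<q<q_a$,
\[
m(u)h(u)=v(q)-z+\int_u^q\frac{h(y)}y\dd y\ \ge\ h(u)\left[a\Big(\frac uq\Big)^{\lambda}+\int_u^q\Big(\frac uy\Big)^\lambda\frac{\dd y}y\right].
\]
Let $q\uparrow q_a$ and put $\tau=\ln(q_a/u)$. We obtain
\[
a'\ge m(u)\ge\bar m(\tau):=ae^{-\lambda\tau}+\int_0^\tau e^{-\lambda y}\dd y,
\]
where $\bar m(0)=a$ and $\bar m'=1-\lambda\bar m>0$. The derivative of $\ln\big(u(v(u)-z)\big)$ with respect to $\tau$ is $1/m(u)-1$. Changing variables to $b=\bar m(\tau)$ and using \eqref{eq:ids},
\[
\ln\frac{R(a')}{R(a)}\le\int_0^{\ln(q_a/q_{a'})}\Big(\frac1{\bar m(\tau)}-1\Big)\dd\tau\le\int_a^{a'}\frac{1-b}{b(1-\lambda b)}\dd b=\ln\frac{\omega(a')}{\omega(a)}.
\]

The second claim is trivial if $\lambda=1$ or $q_a=0$. Otherwise take $q<q_a$. Since $h(u)\le h(q)(q/u)^\lambda$ for $u<q$,
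\[
(1-\lambda)a\int_0^qh(u)\dd u\le aqh(q)\le q(v(q)-z).
\]
Letting $q\uparrow q_a$ completes the proof.
\end{proof}

The next lemma reduces a two-sided instance to the three variables of program~\ref{prog}. We will use it for both the KS and the Nash solutions.

\begin{lemma}[Frontier comparison]\label{lem:compare}
Let $(U,\Pi)$, $\alpha$ and $\beta$ be as in Lemma~\ref{lem:threshold}, with $U,\Pi>0$ and $\alpha>\beta$. Suppose the buyer is $\lambda$-regular, and put $s=\mu(\alpha)$. There are $A>0$ and $M>s$, with $(1-\lambda)M\le1$, such that
\begin{equation}\label{eq:match}
U=A(M-s),\quad(1-\beta)\Pi=A\varphi(s),\quad U^*\le AM,\quad(1-\beta)\Pi^*\le A\varphi(M).
\end{equation}
Moreover, there is $r\in[0,s]$ such that
\begin{equation}\label{eq:ratio}
A(M-r)\le U^*\qquad\text{and}\qquad\frac{U+\Pi}{\SB}\ge\frac{M-s+\varphi(s)}{M-r+\varphi(r)}.
\end{equation}
\end{lemma}

\begin{proof}
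Take $z=c+\beta k$, so that $\ell(a)=L(a,\beta)$.

\xhdr{Step 1: Matching the given mechanism.}
Since $\alpha>0$, Lemma~\ref{lem:threshold} gives $U=B(x)=H(\alpha)$. Hence $R(\alpha)=\ell(\alpha)-(1-\alpha)U=(1-\beta)\Pi$. Set
\[
A=R(\alpha)/\omega(\alpha),\qquad M=s+U/A .
\]
This gives the two equalities in \eqref{eq:match}. By Lemma~\ref{lem:ramsey} and \eqref{eq:ids},
\[
(1-\lambda)M\le(1-\lambda)\mu(\alpha)+\omega(\alpha)/\alpha=1.
\]

\xhdr{Step 2: Bounding the whole frontier.}
Let $\bar\ell(a)=A[\omega(a)+(1-a)(M-\mu(a))]$, so that $\bar\ell(\alpha)=\ell(\alpha)$. By \eqref{eq:ids} and \eqref{eq:ode},
\[
\left(\frac{\ell(a)-\bar\ell(a)}{1-a}\right)'=\frac{R(a)-A\omega(a)}{(1-a)^2}.
\]
By Lemma~\ref{lem:ramsey}, this is nonnegative for $a<\alpha$ and nonpositive for $a>\alpha$. Hence $\ell\le\bar\ell$ on $[0,1)$.

Let $(U',\Pi')\in\K$ and write $U'=A(M-r')$. Then $r'\le M$, and \eqref{eq:dual} gives
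\[
0\le(1-\beta)\Pi'\le A[\omega(a)+(1-a)(r'-\mu(a))]\qquad\text{for all }a\in[0,1).
\]
First take $a=0$. Then take $a$ with $\mu(a)=r'$, or let $a\uparrow1$ if there is none. This yields
\begin{equation}\label{eq:frontier}
r'\ge0\qquad\text{and}\qquad(1-\beta)\Pi'\le A\varphi(r').
\end{equation}
The two inequalities in \eqref{eq:match} follow.

\xhdr{Step 3: Comparing with the second best.}
Let $(U_0,\Pi_0)$ maximize the sum of the coordinates over $\K$, so that $U_0+\Pi_0\ge\SB$. If $U_0+\Pi_0=U+\Pi$, take $r=s$. Otherwise, \eqref{eq:dual} and Lemma~\ref{lem:threshold} give
\[
(1-\alpha)(U_0+\Pi_0-U-\Pi)+(\alpha-\beta)(\Pi_0-\Pi)\le0 .
\]
Thus $\Pi_0<\Pi$ and $U_0>U$. Write $U_0=A(M-r)\le U^*$, so that $0\le r<s$. Let $\varrho\le1$ be the right-hand ratio in \eqref{eq:ratio}. By \eqref{eq:match} and \eqref{eq:frontier},
\[
U+(1-\beta)\Pi=\varrho A(M-r+\varphi(r))\ge\varrho\,(U_0+(1-\beta)\Pi_0).
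\]
Adding $\beta\Pi\ge\varrho\beta\Pi_0$ proves \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:main}]
Consider the KS-solution of Lemma~\ref{lem:ks}. If $\alpha=\beta$, it maximizes $U+\Pi$ over $\K$, so $\KS=\SB$. Otherwise we may assume by symmetry that $\alpha>\beta$. Lemma~\ref{lem:compare} and KS-fairness give
\[
\frac{M-s}{M-r}\ge\frac U{U^*}=\frac\Pi{\Pi^*}\ge\frac{\varphi(s)}{\varphi(M)}.
\]
So $(r,s,M)$ is feasible for program~\ref{prog}, and \eqref{eq:ratio} gives $\KS\ge\rho_\lambda\SB$.
\end{proof}

\subsection{Negative Results for Regular and MHR Traders}\label{sec:neg}

The buyer's optimal offer is a truthful mechanism with GFT $W_B=U^*+\E[k\ind{v>c+k}]$. By Lemma~\ref{lem:ks} and \eqref{eq:dual}, for every $a\in[0,1]$,
\begin{equation}\label{eq:ub}
\frac{\KS}{\SB}\le\frac{L(a,0)}{(1-a)U^*+\Pi^*}\cdot\frac{U^*+\Pi^*}{W_B}.
\end{equation}

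\begin{example}\label{ex:reg}
The buyer's value lies in $[\varepsilon,16]$, with $\Pr[v\ge y]=\varepsilon/y$ on that interval. The seller has $G(c)=c^{5/2}$ on $[0,1]$. Here $h=v$ below the atom and $k=2c/5$, so both traders are regular.
\end{example}

\begin{example}\label{ex:mhr}
Let $E_1,E_2$ be independent exponential variables of mean one. Let $v=\min\{E_1,N+1\}$ and $c=N-\min\{E_2/8,N\}$. Away from the atoms, $h=1$ and $k=1/8$, so both traders are MHR.
\end{example}

\begin{proof}[Proof of the negative results in Theorem~\ref{thm:main}]
In Example~\ref{ex:reg}, let $a<1$ and $0<z\le16(1-a)$. Direct integration shows that, as $\varepsilon\downarrow0$,
\[
\varepsilon^{-1}\E_v[(v-ah-z)^+]\ \uparrow\ (1-a)\ln\frac{16(1-a)}{z}+a .
\]
Also $\E[\ln(1/c)]=2/5$, $\E[c]=5/7$ and $c+k=7c/5$. In units of $\varepsilon$, we therefore have $\Pi^*=\E[16-c]/16=107/112$ and
\[
U^*\to\ln\tfrac{80}7+\tfrac25,\qquad W_B-U^*\to\tfrac27,\qquad L(0.68,0)\to0.32\,(\ln5.12+0.4)+0.68 .
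\]
With $a=0.68$, the right side of \eqref{eq:ub} tends to $0.86747\ldots<0.8675$.

In Example~\ref{ex:mhr}, for $0\le z\le N+1-a$,
\[
\E_v[(v-ah-z)^+]=e^{-z-a}-(1-a)e^{-N-1}.
\]
As $N\to\infty$, we have $e^N\E[e^{-c}]\to8/7$, and the contribution of the seller's atom vanishes. In units of $\frac87e^{-N-1}$,
\[
\Pi^*\to1,\quad U^*\to e^{7/8}-\tfrac78,\quad W_B-U^*\to\tfrac18e^{7/8},\quad L(a,0)\to e^{1-a}-\tfrac78(1-a).
\]
With $a=0.355$, the right side of \eqref{eq:ub} tends to $0.93633\ldots<0.9364$. By Lemma~\ref{lem:ks}, both bounds apply to every KS-fair truthful mechanism.
\end{proof}

\subsection{Tight Approximation to the First Best for MHR Traders}

\begin{theorem}\label{thm:fb}
If both traders are MHR, then $\KS\ge\frac2e\cdot\FB$. No truthful mechanism, fair or not, guarantees a larger fraction on this class.
\end{theorem}

\begin{proof}
Scale values so that $\FB=L(0,0)=e$. We must show that $\KS\ge2$. Let $\alpha,\beta$ be the parameters of the KS-solution, with $\alpha\ge\beta$ by symmetry.

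For $\lambda=0$, Lemma~\ref{lem:ramsey} gives $aH\le R$. Thus $-\ell'=H\le\ell$, and $\ell(a)\ge e^{-a}\ell(0)$. Applying this to each trader,
\[
U^*\ge1,\qquad\Pi^*=1+\delta\ \text{ for some }\delta\ge0,\qquad L(\alpha,\beta)\ge e^{-\beta}L(\alpha,0).
\]
The same lemma gives $R(a)\ge ae^{1-a}\ell(1)$. Take $z=c$ and integrate \eqref{eq:ode} from $0$ to $\alpha$:
\[
L(\alpha,0)\ge(1-\alpha)e+(1+\delta)\,e\,(e^{-\alpha}-1+\alpha)\ge e^{1-\alpha}+\delta\alpha^2 .
\]
The last step uses $(e^{-\alpha}-1+\alpha)/\alpha^2=\int_0^1(1-u)e^{-\alpha u}\dd u\ge1/e$.

Put $\zeta=1-\alpha-\beta$ and $\Delta=\alpha-\beta$, and note that $\Delta\le\alpha(1-\beta)\le\alpha e^{-\beta}$. If $\alpha<1/2$, then $\zeta=\Delta+(1-2\alpha)\ge0$, so $e^\zeta-1-\zeta\ge\zeta^2/2\ge\Delta(1-2\alpha)$. In all cases, therefore,
\[
L(\alpha,\beta)\ge e^\zeta+\Delta\alpha\delta\ge1+\zeta+\Delta\big[(1-2\alpha)^++\alpha\delta\big]\ge1+\zeta+\frac{\Delta\delta}{2+\delta}.
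\]
On the other hand, Lemmas~\ref{lem:threshold} and~\ref{lem:ks} give
\[
\frac{2L(\alpha,\beta)}{\KS}=2\,\frac{(1-\alpha)U^*+(1-\beta)\Pi^*}{U^*+\Pi^*}=1+\zeta+\Delta\,\frac{\Pi^*-U^*}{\Pi^*+U^*}\le1+\zeta+\frac{\Delta\delta}{2+\delta}.
\]
Hence $\KS\ge2$.

The upper bound is due to \citet{BM}, and we include a short verification. With $E_1,E_2$ as in Example~\ref{ex:mhr}, let $v=\min\{E_1,N\}$ and $c=N-\min\{E_2,N\}$. Then
\[
L(a,a)=\int_0^N\Pr[v-ah>y]\Pr[c+ak\le y]\dd y .
\]
For $a=0$ the integrand is $e^{-N}$. For $a=1/2$ it is $e^{-N-1}$ on $(1/2,N-1/2)$ and at most $e^{-N}$ elsewhere. By \eqref{eq:dual}, $\SB\le2L(\frac12,\frac12)\le(2/e+2/N)\FB$.
\end{proof}

\section{GFT Approximation under KS-Fairness for Zero-Value Seller Instances}

When $c=0$, we have $\SB=\FB=U^*=\E[v]$. The exact guarantee turns out to be the value of program~\ref{prog} with $r=0$. For $M>0$, let $s_M\in(0,M)$ be the unique solution of $(M-s)/M=\varphi(s)/\varphi(M)$, and define
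\[
\sigma_\lambda=\inf_{M>0,\ (1-\lambda)M<1}\frac{M-s_M+\varphi(s_M)}{M}.
\]
By continuity, allowing $(1-\lambda)M=1$ does not change the infimum.

\begin{theorem}\label{thm:zero}
For a zero-value seller and a $\lambda$-regular buyer, some KS-fair fixed price has GFT at least $\sigma_\lambda\cdot\SB$. No KS-fair truthful mechanism guarantees a larger fraction. In particular, the optimal guarantees are $\sigma_1=0.8767\ldots$ and $\sigma_0=0.9434\ldots$.
\end{theorem}

The following family is extremal.

\begin{example}\label{ex:gpd}
The seller has value zero. The buyer's value lies in $[0,T]$, with $\Pr[v\ge p]=(1+\lambda p)^{-1/\lambda}$ on that interval (or $e^{-p}$ if $\lambda=0$).
\end{example}

Here $h=1+\lambda v$ below the atom, so the buyer is $\lambda$-regular. As $T$ varies, $M=\E[v]$ takes every positive value with $(1-\lambda)M<1$. A price $p=a/(1-\lambda a)\le T$ has revenue $\omega(a)$ and satisfies $\E[\min\{v,p\}]=\mu(a)$. Thus every price $p$ up to the monopoly price gives utilities $(M-s,\varphi(s))$, where $s=\E[\min\{v,p\}]$. Also $U^*=M$ and $\Pi^*=\varphi(M)$.

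\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Consider the KS-solution. Since $S(x)=0<\Pi$, we have $\beta=0$. If $\alpha=0$, trade occurs almost surely and $\Pi\le W(x)-B(x)=\lv$. The fixed price $\Pi$ then gives the same utilities and is efficient.

If $\alpha>0$, then $U=B(x)$, so the fixed price at the threshold of $x$ gives the same utilities. By \eqref{eq:match} and KS-fairness,
\[
\frac{U+\Pi}{U^*}\ge\frac{M-s+\varphi(s)}{M},\qquad
\frac{U+\Pi}{U^*}=\frac\Pi{\Pi^*}\Big(1+\frac\Pi U\Big)\ge\frac{\varphi(s)}{\varphi(M)}\Big(1+\frac{\varphi(s)}{M-s}\Big).
\]
The first bound is nonincreasing in $s$, the second is nondecreasing, and they agree at $s_M$. So the ratio is at least their common value there, which is at least $\sigma_\lambda$.

In Example~\ref{ex:gpd}, the KS-solution is a Pareto-optimal fixed price, and hence is at most the monopoly price. KS-fairness forces $s=s_M$. Lemma~\ref{lem:ks} now shows that $\sigma_\lambda$ cannot be improved. The two constants are evaluated in Appendix~\ref{app:num}.
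\end{proof}

\section{Nash Social Welfare Maximization}

A \emph{Nash solution} is a truthful mechanism that maximizes $U\cdot\Pi$. For arbitrary distributions, its tight guarantee is $1/2$ \citep{BFM}. Define
\[
\nu_\lambda=\inf_{0<a<1/(2-\lambda)}n(a),\qquad n(a)=\frac{(2-a)\,\omega(a)}{\omega(a)+(1-a)\mu(a)}.
\]

\begin{theorem}\label{thm:nash}
If both traders are $\lambda$-regular, every Nash solution has GFT at least $\nu_\lambda\cdot\SB$. This is tight already for a zero-value seller. The constants satisfy $\nu_1=0.8547\ldots$ and $\nu_0=3/(2\sqrt e)$.
\end{theorem}

\begin{proof}
The product has a unique maximizer $(U,\Pi)$ on $\K$. This point also maximizes the linear function with weights $(1/U,1/\Pi)$. By Lemma~\ref{lem:threshold} it is implementable, so it is the utility pair of every Nash solution, and $(1-\alpha)U=(1-\beta)\Pi$. A Nash solution has GFT exactly $U+\Pi$, since any excess would give a better point of $\K$.

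If $\alpha=\beta$, the GFT is $\SB$. Otherwise assume by symmetry that $\alpha>\beta$. By \eqref{eq:match},
\[
M=\mu(\alpha)+\frac{\omega(\alpha)}{1-\alpha}.
\]
By \eqref{eq:ids}, the condition $(1-\lambda)M\le1$ becomes $\alpha\le1/(2-\lambda)$. Since $\varphi(r)\le r$, inequality \eqref{eq:ratio} gives $(U+\Pi)/\SB\ge n(\alpha)\ge\nu_\lambda$.

Conversely, fix $0<a<1/(2-\lambda)$ and take Example~\ref{ex:gpd} with $M=\mu(a)+\omega(a)/(1-a)$. The price $a/(1-\lambda a)$ gives $(1-a)U=\Pi$ and attains equality in \eqref{eq:dual} at $(a,0)$. By the AM--GM inequality it is a Nash solution. Its ratio is $n(a)$.

For $\lambda=0$,
\[
\frac1{n(a)}-1=\frac{a(1-a)}{2-a}\cdot\frac{e^a-1-a}{a^2}.
\]
Both factors increase on $(0,1/2]$, so $\nu_0=n(1/2)=3/(2\sqrt e)$.

For $\lambda=1$, put $y=1-a$, so that $n=(1-y^2)/(1-y-y\ln y)$. Let $f(y)=1.17(1-y^2)-1+y+y\ln y$. This function is convex on $(0,1/2.34]$ and concave on $[1/2.34,1]$. Since $f(0.234)>6\cdot10^{-5}$ and $|f'(0.234)|<10^{-5}$, it is positive on the first interval. Since $f(1)=0$, it is nonnegative on the second. Hence $\nu_1\ge1/1.17>0.8547$, while $y=0.234$ gives $\nu_1<0.8548$.
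\end{proof}

\section{Conclusion and Future Directions}

We have shown that KS-fairness costs at most about $13.3\%$ of the second-best gains for regular traders, and about $6.4\%$ for MHR traders, even when both values are private.

Two questions remain. The first is to determine these two-sided constants exactly; our bounds leave gaps of $0.0008$ and $0.0005$. The frontier comparison treats all seller types as if they faced the same demand shape, whereas in our examples a change in cost also moves the truncation point relative to that cost. The second is whether the same guarantees can be achieved with ex post individual rationality, ideally by a short bargaining protocol.

\appendix
\section{Details about the Evaluation of Program~\ref{prog}}\label{app:num}

Throughout this appendix, convexity and concavity refer to the \emph{logarithms} of the positive variables. In this sense, a power series with nonnegative coefficients is log-convex. The function $1-e^{-y}$ is log-concave, because $y/(e^y-1)$ is decreasing. We use the theorem of \citet{Pre} that a marginal of a log-concave function is log-concave. Function values are rounded in the last digit shown.

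Two elementary tests, stated in the logarithmic coordinates, turn a few evaluations into global bounds.

\xhdr{Test 1.}
Let $f$ be convex on an interval, and let $u_-<u_0<u_+$ have gaps within a factor of two of each other. If $f(u_0)\le f(u_\pm)\le f(u_0)+\delta$, then $f\ge f(u_0)-2\delta$.

Indeed, $f\ge f(u_0)$ outside $[u_-,u_+]$. Inside, the bound follows by extending the two secants through $u_0$.

\xhdr{Test 2.}
Let $\Phi(\xi)=\Psi(\xi)+T_1e^{\xi_1}+T_2e^{\xi_2}$, where $\Psi$ is convex and differentiable and $T_i>0$. If $g=\nabla\Phi(0)$ satisfies $g_i<T_i$, then $\Phi\ge\Phi(0)-\sum_ig_i^2/T_i$.

Indeed, $\Phi(\xi)\ge\Phi(0)+\sum_i[g_i\xi_i+T_i(e^{\xi_i}-1-\xi_i)]$. The $i$th summand has minimum $-g_i-(T_i-g_i)\ln(1-g_i/T_i)\ge-g_i^2/T_i$.

\subsection{Regular Distributions}

The objective is nonincreasing in $s$, so we may increase $s$ until the last constraint binds. Put $y=M-s>0$, $d=s-r>0$ and $w=y(1-e^{-y})$. The binding constraint reads $e^{-s}=d/(d+w)$. The numerator of the objective is $y+1-e^{-s}$, and the denominator exceeds it by $d-e^{-s}(e^d-1)$.

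\xhdr{The constant $\rho_1$.}
Let $\kappa=0.1538$. Substituting for $e^{-s}$, the objective is at least $1/(1+\kappa)$ exactly when
\[
\Phi:=\frac{e^d-1-d}{y(1-e^{-y})}+\frac\kappa{1-e^{-y}}+\frac{\kappa y}d+\frac\kappa d\ \ge\ 1 .
\]
All four terms are log-convex. Apply Test~2 at $(y,d)=(2,0.8)$, writing the last two terms as $T_1e^{\xi_1}$ and $T_2e^{\xi_2}$. We have
\[
\Phi(0)=1.000695,\qquad T=(0.3845,\,0.19225),\qquad g=(0.0057,\,0.0041).
\]
Thus $\Phi>1.0004$ everywhere, and $\rho_1\ge1/1.1538>0.8667$.

\xhdr{The constant $\sigma_1$.}
For $r=0$ we have $s=d$, and the constraint becomes $y(1-e^{-y})=d(e^d-1)$. The left side is increasing and log-concave, and the right side is log-convex. So the solution $y(d)$ is log-convex. The objective equals $1-1/f(d)$, where
\[
f(d)=\frac{y(d)+d}{d-1+e^{-d}}.
\]
The denominator equals $\int_0^d(1-e^{-u})\dd u$, which is log-concave by Pr\'ekopa's theorem after the substitution $u=e^\eta$. Hence $f$ is convex. Its values are
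\[
\begin{array}{c|ccc}
d&1.04&1.05&1.06\\\hline
y(d)&2.152493&2.194970&2.238251\\
f(d)&8.11400&8.11369&8.11466
\end{array}
\]
Test~1 with $\delta=0.001$ gives $8.1116\le\inf f\le8.1137$. Therefore $0.87671<\sigma_1<0.87676$.

\subsection{MHR Distributions}

If $r=s$, the objective is $1$. So assume $r<s$. Then $\varphi(s)<\varphi(M)$, which forces $s<1-1/e$. Write
\[
s=1-e^{-p},\qquad M-s=e^{-p}y,\qquad s-r=e^{-p}D,
\]
where $0<p<1$, $0<y\le1$ and $0<\ln(1+D)\le p$. Define
\[
\chi(D)=(1+D)\ln(1+D)-D,\qquad J(p,y)=\int_0^{\min\{y,1\}}\big(1-p+\ln(1-u)\big)^+\dd u .
\]
The objective and the last constraint become
\begin{equation}\label{eq:mhr}
\frac{p+y}{p+y+pD-\chi(D)}\qquad\text{and}\qquad pD\le yJ(p,y).
\end{equation}
For $y\le1-e^{p-1}$ we have $J=-(1-y)\ln(1-y)-py$. This formula applies at every point where we evaluate $J$.

We need two further facts. First, $J$ is jointly log-concave. This follows from Pr\'ekopa's theorem after the substitution $u=e^\eta$, because $1-p+\ln(1-e^\eta)$ is concave in $(\ln p,\eta)$.

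Second, $yJ\le e^{p-1}-p$, so the constraint implies $(1+D)pe^{-p}\le1/e$. Since $pe^{-p}$ increases on $[0,1]$ and $p\ge\ln(1+D)$, we get
\begin{equation}\label{eq:range}
\ln(1+D)\le1/e,\qquad\text{and hence}\qquad D<0.445 .
\end{equation}

\xhdr{The constant $\rho_0$.}
Let $\kappa=0.06845$ and $(p_0,y_0)=(0.3434,0.4716)$. The tangent plane of $\ln J$ at this point gives
\[
J(p,y)\le J_0\,(p/p_0)^{-b_1}(y/y_0)^{b_2},
\]
where $J_0=J(p_0,y_0)\approx0.175120$, $b_1\approx0.924781$ and $b_2\approx0.050355$. So the constraint in \eqref{eq:mhr} implies
\[
p\le P(y,D):=p_0\left[\frac{y_0J_0}{p_0D}\Big(\frac y{y_0}\Big)^{1+b_2}\right]^{1/(1+b_1)}.
\]
If the objective were below $1/(1+\kappa)$, we would have $p(D-\kappa)>\chi(D)+\kappa y$. It therefore suffices to prove
\[
\Phi:=\frac{\chi(D)+\kappa y}{(D-\kappa)P(y,D)}\ge1\qquad\text{for }y>0,\ \ \kappa<D<0.445 .
\]
We have $\chi(D)=D^2\int_0^1\frac{1-u}{1+uD}\dd u$. For $u\in[0,1]$, the second derivative of $-\ln[(1+uD)(D-\kappa)]$ with respect to $\ln D$ is
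\[
\frac{\kappa D}{(D-\kappa)^2}-\frac{uD}{(1+uD)^2}\ge\frac{\kappa D}{(D-\kappa)^2}-\frac{D}{(1+D)^2}\ge0 .
\]
The last step holds because $D-\kappa\le\sqrt\kappa\,(1+D)$ on our range. As $P$ is a monomial, $\chi/((D-\kappa)P)$ is convex.

The rest of $\Phi$ is the sum of monomials $\sum_{j\ge1}\kappa^jy/(D^jP)$. Apply Test~2 at $(y,D)=(0.4716,0.2405)$, writing the terms $j=1,2$ as $T_je^{\xi_j}$. We have
\[
\Phi(0)=1.00077,\qquad T=(0.3909,\,0.1112),\qquad g=(-0.0008,\,0.0014).
\]
Thus $\Phi>1.0007$, and $\rho_0\ge1/1.06845>0.9359$.

\xhdr{The constant $\sigma_0$.}
For $r=0$ we have $D=e^p-1$ and $pD-\chi(D)=e^p-1-p$, and \eqref{eq:range} gives $p\le1/e$. Let $\kappa=0.05999$ and $Y(p)=(e^p-1-p)/\kappa-p$. If the objective were below $1/(1+\kappa)$, then $0<y<Y(p)$, and \eqref{eq:mhr} would give
\[
Q(p):=\frac{Y(p)\,J(p,Y(p))}{p(e^p-1)}\ge1 .
\]
Write $Y=p(\gamma-\kappa)/\kappa$, where $\gamma=\sum_{i\ge1}p^i/(i+1)!$, and let dots denote derivatives with respect to $\ln p$. For $p\le1/e$,
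\[
\gamma\ddot\gamma-\dot\gamma^2\le\gamma(\ddot\gamma-2\dot\gamma+\gamma)\le\ddot\gamma\sum_{i\ge2}\frac{(i-1)^2p^i}{(i+1)!}\le\ddot\gamma\,\frac{p^2}{6(1-p)}\le\kappa\ddot\gamma .
\]
So $Y$ is log-concave on the interval where $Y>0$ and $p\le1/e$. Since $J$ is log-concave and nondecreasing in $y$, the function $-\ln Q$ is convex on that interval.

At $p=0.292$, $0.293$ and $0.294$, the values of $-\ln Q$ are $0.00174$, $0.00162$ and $0.00179$. Test~1 with $\delta=0.0002$ gives $Q<1$ throughout, a contradiction. Hence $\sigma_0\ge1/1.05999>0.9434$.

Finally, $(p,y)=(0.293,0.4987)$ satisfies the constraint in \eqref{eq:mhr} with $r=0$, and its objective is below $0.94347$. Increasing $s$ to $s_M$ does not increase the objective, so $\sigma_0<0.94347$.

\end{document}
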